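\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\bridge}{bridge}
\DeclareMathOperator{\sbr}{superbridge}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Geometric degree and trunk of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 53A04}

\keywords{geometric degree, supertrunk, trunk, superbridge index, connected sum, torus knot, Borsuk--Ulam theorem}

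\begin{abstract}
The {\em geometric degree} $d(L)$ of a link $L$ is the least $n$ such that some representative of $L$ meets every plane in at most $n$ points.
We prove that $\trunk(L)+2\le d(L)\le 3\trunk(L)$ for every link, and that both bounds are attained for every even value of the trunk greater than two.
For knots, the factor $3$ is still best possible.
Thus a family of links has bounded geometric degree exactly when it has bounded trunk.
It follows that Kuiper's inequality between the geometric degree and twice the superbridge index can be strict, and that no function of the geometric degree bounds the superbridge index.
For example, every connected sum of 2-bridge knots has geometric degree at most $10$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric degree of links}
All links in this paper are smooth, and we regard $S^3$ as $\R^3\cup\{\infty\}$.
The {\em geometric degree} of a link $L$ in $\R^3$ is
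\[
d(L)=\min_{L'}\ \sup_{P}\ |P\cap L'|,
\]
where $L'$ runs over the links isotopic to $L$ and $P$ over the planes in $\R^3$ (\cite{K}, \cite{A}).
The same invariant appears in \cite{O} under the name {\em supertrunk}.

Milnor (\cite{Mi}) showed that $d(K)\ge 6$ for a non-trivial knot $K$.
Upper bounds have come from counting local maxima.
The {\em superbridge index} of $K$ is the least $n$ such that some representative has at most $n$ local maxima in every direction.
Kuiper (\cite{K}) proved that
\begin{equation}\label{kuiper}
d(K)\le 2\sbr(K),\qquad \bridge(K)<\sbr(K)
\end{equation}
for a non-trivial knot $K$.
Adams et al.\ (\cite{A}) proved that $\sbr(K)\le 3\bridge(K)-1$, and hence
\begin{equation}\label{adams}
d(K)\le 6\bridge(K)-2.
\end{equation}

\begin{example}\label{torus}
Let $T_{p,q}$ be the $(p,q)$-torus knot; we always assume that $2\le p<q$.
By \cite{K},
\[
d(T_{p,q})=2\sbr(T_{p,q})=2\min\{2p,q\}.
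\]
The figure-eight knot has geometric degree $6$ and superbridge index $3$ (see \cite{A}).
\end{example}

In these examples the two invariants carry the same information.
We have found no knot in the literature for which they are shown to differ.

\begin{problem}\label{problem}
Is $d(K)=2\sbr(K)$ for every non-trivial knot $K$?
If not, which families of knots have bounded geometric degree?
\end{problem}

We answer both questions.

\subsection{Relation between geometric degree and trunk}
The {\em trunk} of $L$, introduced by Ozawa (\cite{O}), is the least $n$ such that, for some representative of $L$, the height function is Morse and each regular level contains at most $n$ points.
Clearly $\trunk(L)\le 2\bridge(L)$.
It is known that $\trunk(T_{p,q})=2p$ (\cite{O}) and that
$\trunk(K_1\#K_2)=\max\{\trunk(K_1),\trunk(K_2)\}$ (\cite{DZ}).
The inequality $\trunk(K)\le d(K)$ is noted in \cite{O}.

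The trunk involves only one direction.
Nevertheless it controls all planes.

\begin{theorem}\label{main}
For every link $L$,
\[
\trunk(L)+2\le d(L)\le 3\trunk(L).
\]
In particular, a family of links has bounded geometric degree if and only if it has bounded trunk.
\end{theorem}

The same construction extends (\ref{adams}) to connected sums, with no dependence on the number of summands.

\begin{theorem}\label{sum}
If $K_1,\ldots,K_m$ are knots of bridge number at most $b$, then
\[
d(K_1\#\cdots\#K_m)\le 6b-2.
\]
\end{theorem}

In the other direction, we show that one plane can always be made to pass through the thick parts of three torus knots.

\begin{theorem}\label{three}
Let $J_i=T_{p_i,q_i}$ for $i=1,2,3$.
\begin{enumerate}
\item If $J_1$, $J_2$ and $J_3$ are three of the components of a link $L$, then
\[
d(L)\ge 2(p_1+p_2+p_3).
\]
\item For every knot $K'$,
\[
d(J_1\#J_2\#J_3\#K')\ge 2(p_1+p_2+p_3)-4.
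\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{best}
Neither inequality of Theorem \ref{main} can be improved.
Fix $p\ge 2$.
The knot $T_{p,p+1}$ has trunk $2p$, and its geometric degree is $2p+2$ by Example \ref{torus}.

Next, stack $m\ge 3$ copies of $T_{p,q}$ in $p$-bridge position, and clasp the highest maximum of each copy with the lowest minimum of the next one.
The levels through the clasps contain four points, so this non-split link $L$ has trunk $2p$.
Theorems \ref{main} and \ref{three} give
\[
d(L)=6p=3\trunk(L).
\]

Finally, let $K$ be the connected sum of $m\ge 3$ copies of $T_{p,q}$.
Then $\trunk(K)=2p$, and Theorems \ref{sum} and \ref{three} give
\[
3\trunk(K)-4\le d(K)\le 3\trunk(K)-2.
\]
Hence the factor $3$ is best possible for knots as well.
\end{remark}

\subsection{Geometric degree and superbridge index}

\begin{corollary}\label{gap}
There are knots of geometric degree at most $10$, and hyperbolic knots of geometric degree at most $18$, whose superbridge indices are arbitrarily large.
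The first inequality of {\rm (\ref{kuiper})} is strict for the connected sum of four or more trefoil knots.
\end{corollary}

\section{Proofs}\label{proofs}

\begin{proof} (of the lower bound in Theorem \ref{main})
Take a representative $L$ which meets every plane in at most $d$ points, where $d<\infty$.
Choose a round ball which contains $L$ and whose boundary touches $L$.
We take coordinates so that the point of contact is the origin $o$, the tangent line of $L$ at $o$ is the $x$-axis, and $L-\{o\}$ lies in $\{y>0\}$.
In terms of the arc length $u$ measured from $o$,
\[
y=u^2Y(u),\qquad z=u^2Z(u),
\]
where $Y$ and $Z$ are smooth, and $Y(0)>0$ because $L$ lies in the ball.
Therefore $\varphi=z/y$ extends to a smooth function on $L$.

Let $c\ne\varphi(o)$ be a regular value of $\varphi$.
The plane $z=cy$ meets $L$ transversely in $|\varphi^{-1}(c)|$ points, and has a non-degenerate tangency with $L$ at $o$.
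A suitable small translation of this plane keeps the transverse points and turns the tangency into two further points.
Thus
\begin{equation}\label{level}
|\varphi^{-1}(c)|\le d-2.
\end{equation}

No subarc of $L$ is planar, so $\varphi$ is constant on no subarc.
Hence we can inscribe in $L$ a polygonal link $L'$, isotopic to $L$, whose vertices differ from $o$ and have distinct values of $\varphi$.
Then $L'\subset\{y>0\}$, and $z/y$ is strictly monotone on each edge.
If $z/y$ takes the value $c$ on an edge, then so does $\varphi$ on the corresponding subarc of $L$.
By (\ref{level}) and Sard's theorem, each level of $z/y$ which misses the vertices contains at most $d-2$ points of $L'$.

The map $(x,y,z)\mapsto(x,\log y,z/y)$ is an orientation preserving diffeomorphism from $\{y>0\}$ onto $\R^3$ which takes $z/y$ to the height function.
Rounding the corners of $L'$, we obtain $\trunk(L)\le d-2$.
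\end{proof}

For the upper bounds we shrink the link toward a curve which meets each plane only a few times.
Kuiper (\cite{K}) used this device for closed braids; see also \cite{A}.
Here the strands may turn back any number of times, and we deal with the turning points by counting zeros with multiplicity.

Consider the unknotted curve
\[
\gamma(\theta)=(\cos\theta,\ \sin\theta,\ \cos2\theta),\qquad \theta\in S^1.
\]
If $f$ is a non-zero affine function on $\R^3$, then $f\circ\gamma$ is a non-zero trigonometric polynomial of degree at most two.
So it has at most four zeros, counted with multiplicity.
The Wronskian of $1,\cos\theta,\sin\theta,\cos2\theta$ is a non-zero multiple of $\sin 2\theta$, so no $f\circ\gamma$ vanishes to order four at $\pi/4$.
By Rolle's theorem and the compactness of the unit sphere of affine functions, there is an interval $I$ about $\pi/4$ in which every $f\circ\gamma$ has at most three zeros, counted with multiplicity.

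Fix a tubular neighborhood $N:S^1\times D^2\to\R^3$ with $N(\theta,0)=\gamma(\theta)$.
Let $L\subset S^1\times D^2$ be a link on which the projection $\theta$ to $S^1$ is Morse.
We write $\mu(c)$ for the number of points of $L$ with $\theta=c$, where a critical point is counted twice.

\begin{lemma}\label{thin}
Suppose that $\mu\le s$ on $I$ and $\mu\le r$ on $S^1-I$, where $r\le s$.
Then $d(N(L))\le 3s+r$.
\end{lemma}

\begin{proof}
Put $N_\epsilon(\theta,w)=N(\theta,\epsilon w)$ for $0<\epsilon\le1$.
Each link $N_\epsilon(L)$ is isotopic to $N(L)$.
If the lemma fails, then there are numbers $\epsilon_j\to0$ and affine functions $f_j$ of norm one such that $g_j=f_j\circ N_{\epsilon_j}|_L$ has more than $3s+r$ zeros.
We may assume that $f_j$ converges to some $f\neq0$.
Then $g_j$ converges to $g=f\circ\gamma\circ\theta|_L$ in the $C^\infty$ topology.

Orders of vanishing multiply under composition.
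So the sum of the orders of the zeros of $g$ is
\[
\sum_{c\in S^1}\ord_c(f\circ\gamma)\,\mu(c)\le 3s+r.
\]
A zero of $g$ of order $k$ has a closed interval neighborhood on which $g^{(k)}\ne0$.
For large $j$, Rolle's theorem shows that $g_j$ has at most $k$ zeros in this interval, and $g_j$ has no zero outside these finitely many intervals.
Hence $g_j$ has at most $3s+r$ zeros, a contradiction.
\end{proof}

\begin{proof} (of the upper bound in Theorem \ref{main})
Take a representative of $L$ which realizes the trunk.
By slightly lowering maxima and raising minima, we make the critical values distinct without increasing the largest number of points in a regular level.
The number of points in a critical level, with the critical point counted twice, then equals the number in one of the adjacent regular levels.
Place this representative in $I\times D^2$ so that the height becomes $\theta$, and apply Lemma \ref{thin} with $s=\trunk(L)$ and $r=0$.
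\end{proof}

\begin{proof} (of Theorem \ref{sum})
Put $K_i$ in a bridge position with at most $b$ maxima for the standard height function on $S^3$, with distinct critical values.
Choose a monotone arc of $K_i$ from a minimum to a maximum, and pull its ends to the two poles.
The exterior of this arc can be identified with $[0,1]\times D^2$ so that the rest of $K_i$ is an arc from $(0,0)$ to $(1,0)$ which meets each level disk in at most $2b-1$ points, critical points being counted twice.

Place these $m$ cylinders one after another in $I\times D^2$, and close up the resulting arc along the core of $S^1\times D^2$.
Since $\gamma$ is unknotted, the image under $N$ is $K_1\#\cdots\#K_m$.
Lemma \ref{thin} with $s=2b-1$ and $r=1$ gives the bound.
\end{proof}

\begin{proof} (of Corollary \ref{gap})
Let $K$ be the connected sum of $m$ trefoil knots.
Then $d(K)\le10$ by Theorem \ref{sum}.
On the other hand, $\bridge(K)=m+1$ by \cite{S}, so $\sbr(K)\ge m+2$ by (\ref{kuiper}).
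In particular $d(K)<2\sbr(K)$ for $m\ge4$.

Next let $K$ be the pretzel knot $P(3,\ldots,3)$ with an odd number $m\ge3$ of columns.
It is a prime alternating knot and not a torus knot, so it is hyperbolic (\cite{Me}).
Its bridge number is $m$ (\cite{BZ}).
Sweep the usual diagram from left to right, after turning each column through a right angle.
A level between two columns contains four points, two of which lie on the closing arcs, and a level through a column contains at most six.
Hence $\trunk(K)\le6$ and $d(K)\le18$, while $\sbr(K)>m$.
\end{proof}

We turn to Theorem \ref{three}.
A sphere which meets a torus knot in few points has the knot ``mostly'' on one side.
We record this side by a sign, and then argue as for the ham sandwich theorem (\cite{ST}).
The use of essential loops of intersection with a torus goes back to \cite{K}; the innermost loop argument below is the one in the proof of the waist--trunk inequality of \cite{O}.
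The idea of following the side which carries the genus of a surface appears in \cite{P}.

Let $J=T_{p,q}$ lie on an unknotted torus $T\subset S^3$.

\begin{lemma}\label{essential}
Let $S$ be a 2-sphere transverse to $T$ and $J$.
If some loop of $S\cap T$ is essential in $T$, then $|S\cap J|\ge2p$.
\end{lemma}

\begin{proof}
The essential loops are parallel in $T$, and there are at least two of them since $S$ separates $S^3$.
Take one which is innermost in $S$ among the essential loops.
After the inessential loops are removed from the disk it bounds, this disk becomes a compressing disk for $T$.
Hence each essential loop is a meridian of one of the two solid tori bounded by $T$, and it meets $J$ in at least $p$ points.
\end{proof}

A {\em small system} is a union $S$ of disjoint 2-spheres in $S^3$, possibly empty, each of which meets $J$ transversely in fewer than $2p$ points, together with a labeling of the components of $S^3-S$ by $+1$ and $-1$ which alternates across $S$.
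Suppose that $S$ is transverse to $T$.
By Lemma \ref{essential}, exactly one component of $T-S$ is non-planar, and all other components lie in disks of $T$.
We define $\sign(S)$ to be the label of the non-planar component.

\begin{lemma}\label{sign}
\begin{enumerate}
\item The sign is invariant under isotopies of $S^3$ which preserve $J$ as a set.
In particular, it is defined for every small system.
\item Let $B$ be a 3-ball which is disjoint from $J$ or meets $J$ in one unknotted arc.
Suppose that two small systems $S$ and $S'$ agree, with their labels, outside the interior of $B$, and that they meet $\partial B$ transversely in at most two loops, disjoint from $J$.
Then $\sign(S)=\sign(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make an observation.
Suppose that the labelings of $T$ given by two small systems agree outside the interior of a disk $\Delta\subset T$, and that the label changes at most four times along $\partial\Delta$.
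Then the two signs are equal.
Indeed, assume that the first sign is $+1$, so that the positive part of $T$ carries a subgroup of rank two in $H_1(T)$.
The positive part of $\partial\Delta$ has at most two components, so removing the interior of $\Delta$ lowers this rank by at most one.
Thus there is a positive loop outside $\Delta$ which is essential in $T$.
This loop is positive for the second system too, whose sign is therefore $+1$.

(1) A generic isotopy changes $S\cap T$ by isotopies of $T$ and by passing finitely many non-degenerate tangencies with $T$.
The observation applies to a small disk around each point of tangency.

(2) If $B\cap J=\emptyset$, we move $B$ off $T$ and use (1).
Otherwise, there is a simple loop in $\partial B$ which passes through the two points of $J\cap\partial B$ and crosses each loop of $S\cap\partial B$ at most twice.
Since the arc $B\cap J$ is unknotted, this loop bounds a disk $\Delta\subset B$ which contains the arc.
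By an isotopy preserving $J$, we shrink $B$ to a small ball with $B\cap T=\Delta$.
The conclusion follows from (1) and the observation.
\end{proof}

Let $V$ be a tubular neighborhood of $J$, and let $X$ be the closure of $S^3-V$.
Let $Q$ be a 2-sphere transverse to $\partial X$.
Every loop of $Q\cap\partial X$ which is essential in $\partial X$ is a meridian of $V$.
This follows from the innermost loop argument of Lemma \ref{essential}, since $\partial X$ is incompressible in $X$.
We call $Q$ {\em thick} for $X$ if some component of $Q\cap X$ has at least $2p$ meridians in its boundary, and {\em thin} otherwise.

Suppose that $Q$ is thin and that its two sides are labeled $+1$ and $-1$.
We cap off $Q\cap X$ by disjoint disks in $V$.
For an inessential loop we use a boundary parallel disk which misses $J$, and for a meridian we use a meridian disk which meets $J$ once.
We call these disks {\em standard caps}.
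They are unique up to an isotopy of $V$ which fixes $\partial V$ and preserves $J$.
The result is a small system $Q^*$, which we label so as to extend the labels in $X$.
Put $\sigma(Q)=\sign(Q^*)$.
Exchanging the sides of $Q$ reverses $\sigma(Q)$.

\begin{lemma}\label{path}
Let $Q_t$ $(0\le t\le1)$ be an isotopy of labeled spheres which is transverse to $\partial X$, except at finitely many times in $(0,1)$, at each of which there is one non-degenerate tangency.
If all transverse spheres $Q_t$ are thin, then $\sigma(Q_0)=\sigma(Q_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sign} (1), it is enough to pass one tangency, and we may move the torus instead of the sphere.
So we fix a sphere $Q$ and a thin collar $\partial X\times[-\delta,\delta]$ whose middle torus is tangent to $Q$, and whose negative side faces $J$.
We compare the small systems $S_-$ and $S_+$ obtained by capping off at the levels $-\delta$ and $\delta$.

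In the collar, $Q$ consists of annuli, which we may assume to be vertical, and one component $E$ which is a disk or a pair of pants.
Let $E_0\subset\partial X$ be a regular neighborhood of the singular component of $Q\cap\partial X$, disjoint from the other loops.
It is also a disk or a pair of pants, and $E$ lies in $({\rm int}\,E_0)\times[-\delta,\delta]$ for small $\delta$.
Since $\partial X$ is a torus, either none or exactly two of the loops of $\partial E_0$ are essential in $\partial X$.
In the second case they are meridians, being parallel to loops of $\partial E$.

The surface $E_0\times\{-\delta\}$ and the standard caps of its boundary loops bound a ball $B_0$ on the side of $J$.
This ball is disjoint from $J$ in the first case, and meets $J$ in one unknotted arc in the second.
Put
\[
B=B_0\cup(E_0\times[-\delta,\delta]).
\]
The caps for the loops of $\partial E$ can be taken in $B$.
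The vertical annuli together with their caps in $S_-$ can be taken outside $B$, and they serve as caps for $S_+$.
Then $S_-$ and $S_+$ agree outside the interior of $B$.
They meet $\partial B$ in the loops of $\partial E$ at the level $\delta$, and there are at most two such loops.
Lemma \ref{sign} (2) completes the proof.
\end{proof}

For a plane $P$, we write $\widehat P$ for the sphere $P\cup\{\infty\}$.

\begin{lemma}\label{sandwich}
For $i=1,2,3$, let $X_i\subset S^3$ be the exterior of a $(p_i,q_i)$-torus knot, with $\infty\notin\partial X_i$.
There is a plane $P$ such that, after an arbitrarily small isotopy of each $X_i$, the sphere $\widehat P$ is thick for all of $X_1$, $X_2$ and $X_3$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere in the four-dimensional space of affine functions on $\R^3$.
A non-constant $f\in\Sigma$ determines the sphere $Q_f=f^{-1}(0)\cup\{\infty\}$, whose sides are labeled by the sign of $f$.
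Let $C_i\subset\Sigma$ be the set of non-constant $f$ such that there are spheres which are thick for $X_i$ and arbitrarily $C^\infty$-close to $Q_f$.
Note that $C_i=-C_i$.

\begin{claim}\label{claim}
The set $C_i$ is closed, and there is a locally constant function $\sigma_i:\Sigma-C_i\to\{\pm1\}$ with $\sigma_i(-f)=-\sigma_i(f)$.
\end{claim}

To see this, let $f\notin C_i$ be non-constant.
Then $Q_f$ has a path connected open neighborhood $\mathcal U$, in the space of embedded labeled spheres, which contains no sphere thick for $X_i$.
Any two spheres of $\mathcal U$ transverse to $\partial X_i$ are joined in $\mathcal U$ by a generic isotopy.
By Lemma \ref{path}, they have the same value of $\sigma$, and we define $\sigma_i(f)$ to be this value.
If $f'$ is close to $f$, then $Q_{f'}\in\mathcal U$.
Hence $f'\notin C_i$ and $\sigma_i(f')=\sigma_i(f)$.

If a non-constant $f$ is close to the constant function $\pm1$, then $Q_f$ is a small sphere near $\infty$, disjoint from $\partial X_i$.
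The capped system is either empty or a small sphere in $X_i$, and its sign is $\pm1$.
So we put $\sigma_i(\pm1)=\pm1$.
Replacing $f$ by $-f$ reverses all labels, and Claim \ref{claim} follows.

Since $\Sigma$ is connected, $C_i$ is not empty.
Define
\[
F_i(f)=
\begin{cases}
\sigma_i(f)\dist(f,C_i) & (f\notin C_i),\\
0 & (f\in C_i).
\end{cases}
\]
The map $(F_1,F_2,F_3):\Sigma\to\R^3$ is continuous and odd.
By the Borsuk--Ulam theorem it vanishes at some $f$, which lies in $C_1\cap C_2\cap C_3$.
Put $P=f^{-1}(0)$.
For each $i$, there are diffeomorphisms $\psi_i$ of $S^3$, arbitrarily close to the identity, such that $\psi_i(\widehat P)$ is thick for $X_i$.
Then $\widehat P$ is thick for $\psi_i^{-1}(X_i)$.
\end{proof}

\begin{proof} (of Theorem \ref{three})
(1) Take any representative of $L$, and let $X_i$ be the exterior of a thin tubular neighborhood of the component $J_i$.
After small isotopies of the $X_i$, Lemma \ref{sandwich} gives a plane $P$ and, for each $i$, a component $R_i$ of $\widehat P\cap X_i$ with at least $2p_i$ meridians in its boundary.
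These meridians bound disjoint disks in $\widehat P-{\rm int}\,R_i$.
Each of them has linking number $\pm1$ with $J_i$, so each disk meets $J_i$.
Hence $|P\cap J_i|\ge2p_i$ for each $i$, and we add these three inequalities.

(2) Take any representative $K$ of $J_1\#J_2\#J_3\#K'$.
There are three disjoint balls, each meeting $K$ in one arc, whose arcs have the knot types $J_1$, $J_2$ and $J_3$.
Removing a neighborhood of the arc from each ball, we obtain disjoint submanifolds $X_1,X_2,X_3$ of $S^3-K$.
Here $X_i$ is the exterior of a knot of type $J_i$, and its meridians have linking number $\pm1$ with $K$.
These properties survive small isotopies, so we may assume that $\infty\notin\partial X_i$ and apply Lemma \ref{sandwich}.

We obtain a plane $P$ and disjoint connected subsurfaces $R_1,R_2,R_3$ of $\widehat P$ such that at least $2p_i$ of the complementary disks of $R_i$ meet $K$.
At most one of the three subsurfaces separates the other two.
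Therefore, among the complementary disks of all three, at most $1+2+1=4$ contain another of the subsurfaces.
The remaining disks are pairwise disjoint, and so
\[
|P\cap K|\ge2(p_1+p_2+p_3)-4. \qedhere
\]
\end{proof}

\section{A remaining question}
Let $t\ge4$ be even.
We have shown that the geometric degree of a link of trunk $t$ has least value $t+2$ and greatest value $3t$.
The least value is attained by a knot.
For the greatest value among knots, our argument gives only the range from $3t-4$ to $3t$.
The loss occurs in the last step of the proof of Theorem \ref{three}, where one complementary disk may contain another of the subsurfaces $R_i$.

\begin{problem}
What is the greatest geometric degree of a knot of trunk $t$?
In particular, does a connected sum of sufficiently many trefoil knots have geometric degree $10$?
\end{problem}

\end{document}
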